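\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hull}[1]{\langle #1\rangle}

\title{Simple and Efficient Split Decomposition\\ via Minimal Hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split decomposition, due to Cunningham, describes a connected graph by a canonical graph-labelled tree, its split-tree. Gioan, Paul, Tedder and Corneil proved that this tree can be built one vertex at a time, along any Lexicographic Breadth-First Search (LBFS) ordering, in time $O((n+m)\alpha(n+m))$, where $\alpha$ is the inverse Ackermann function. This paper gives a short proof of their theorem. Each new vertex is attached to a set of earlier vertices that we call a minimal host, and under an LBFS ordering such a set is found by one lowest common ancestor computation. A single update rule then replaces the seven cases of the original algorithm. The original charging scheme is replaced by two direct counts: fewer than $n$ nodes are ever dissolved, and the number of stored label-edges never decreases.
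\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

\emph{Split decomposition} cuts a graph recursively along complete bipartite edge cuts. The theory goes back to Cunningham and Edmonds~\cite{Cun82,CE80}, and it extends that of modular decomposition. The graphs that it decomposes completely are the distance-hereditary graphs~\cite{HM90}. It is also the basic tool for circle graphs, whose indecomposable members have an essentially unique chord diagram~\cite{Bou87}.

Cunningham~\cite{Cun82} computed the decomposition in polynomial time, and Ma and Spinrad~\cite{MS94} in time $O(n^2)$. Dahlhaus~\cite{Dah00} reached linear time. His approach was simplified by Charbit, de Montgolfier and Raffinot~\cite{CMR12}, who call linear-time algorithms for modular decomposition and for the orthogonal of a set family. Neither linear-time algorithm is incremental. Gioan and Paul~\cite{GP12} recast the decomposition as a graph-labelled tree, the \emph{split-tree} $ST(G)$, and maintained it dynamically for distance-hereditary graphs. Gioan, Paul, Tedder and Corneil~\cite{GPTC14a} then showed that the split-tree of any connected graph can be built incrementally along an LBFS ordering in time $O((n+m)\alpha(n+m))$. This led to circle graph recognition within the same bound~\cite{GPTC14b}. Paul and Rutter~\cite{PR25} have since removed the factor $\alpha$ in the case of circle graphs.

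We reprove the theorem of~\cite{GPTC14a} in full: the LBFS ordering is arbitrary, and the split-tree of every prefix is obtained in turn, labels included. Algorithm~\ref{alg:main} gives the outline; $G_i$ is the subgraph induced by the first $i$ vertices. The only results used without proof are Cunningham's structure theorem, the basic properties of LBFS, and Tarjan's bound for union-find.

\begin{algorithm}[ht]
\KwIn{A connected graph $G$ and an LBFS ordering $x_1,\dots,x_n$ of $G$, with $n\ge2$.}
\KwOut{The split-tree $ST(G)$.}
\BlankLine
$ST(G_2)\gets$ the tree with the single edge $x_1x_2$, rooted at $x_1$\;
\For{$i=3$ \KwTo $n$}{
  compute the set $D$ of Definition~\ref{def:D} for the vertex $x_i$\;
  $H\gets$ the smallest cluster of $G_{i-1}$ that contains $D$\;
  turn $ST(G_{i-1})$ into $ST(G_i)$ by Algorithm~\ref{alg:insert}, applied to $H$ and $x_i$\;
}
\caption{Building the split-tree}\label{alg:main}
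\end{algorithm}

The proof in~\cite{GPTC14a} has three substantial parts, and each is replaced here by a shorter argument.
\begin{itemize}
\item \emph{Locating the update.} There, the tree is pruned from below and from above, and twin tests are run that depend on the type of node. Here, one lemma on LBFS gives an explicit set $D$ whose lowest common ancestor is the place of the update (Section~\ref{sec:lbfs}).
\item \emph{Describing the update.} There, seven cases are derived by analysing the deletion of a vertex and inverting it. Here, one rule is verified directly (Section~\ref{sec:incremental}) and then implemented (Section~\ref{sec:algorithm}).
\item \emph{Paying for the update.} There, contractions are paid for by the label-edges they create, and these are counted using two stamping schemes, lists of charges, three phases of node-joins and a study of stars under LBFS. Here, a potential counts the contractions and a telescoping sum counts the label-edges (Section~\ref{sec:time}). Neither count uses LBFS.
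\end{itemize}

Several ingredients are borrowed. From~\cite{GPTC14a} come the use of LBFS and union-find, the states empty, perfect and mixed, the splitting of degenerate nodes before contraction, and the reuse of a marker when a star is contracted. Our Lemma~\ref{lem:host} plays the role of their lemma that a twin of the last vertex, in an otherwise prime graph, is universal or penultimate. Lemma~\ref{lem:size} and the marking procedure of Subsection~\ref{sub:find} come from~\cite{GP12}. Orienting splits away from a root and sorting them by distance is the viewpoint of~\cite{CMR12}. The potential is of the kind used for PQ-trees and PC-trees~\cite{BL76,HM03}.

%----------------------------------------------------------------------
\section{Preliminaries}

Graphs are finite, simple, undirected and connected. We write $N(v)$ for the neighbourhood of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $X$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. The internal vertices of a tree are its \emph{nodes}. If $X$ is a set of leaves of a tree $T$, then $T(X)$ is the smallest subtree containing $X$, and $|T(X)|$ is its number of nodes and leaves.

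\subsection{Splits and sides}

Let $G=(V,E)$ and $\emptyset\ne X\subsetneq V$. The \emph{frontier} of $X$ is the non-empty set $A(X)=N(V\setminus X)$. We call $X$ a \emph{side} if every vertex of $A(X)$ is adjacent to every vertex of $N(X)$. Singletons are sides, and so are complements of sides. Each of the following conditions is equivalent to $X$ being a side:
\begin{align}
N(v)\cap X&\in\{\emptyset,A(X)\}\quad\text{for all }v\notin X,\label{eq:out}\\
N(v)\setminus X&\in\{\emptyset,N(X)\}\quad\text{for all }v\in X.\label{eq:in}
\end{align}
A \emph{split} is a partition of $V$ into two sides of size at least two.

A graph is \emph{prime} if it has at least four vertices and no split. A prime graph has no vertex of degree one, since such a vertex forms a side with its neighbour. A graph is \emph{degenerate} if it is a clique or a star on at least three vertices; a star consists of its \emph{centre} and its \emph{rays}. In a degenerate graph every non-empty proper vertex set is a side. Every connected graph on three vertices is degenerate.

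\subsection{Graph-labelled trees}

We use the trees of~\cite{GP12}, described from the point of view of the graph they encode. A \emph{graph-labelled tree} (GLT) of $G$ is a tree with leaf set $V$ in which every node has degree at least three and every tree-edge separates $V$ into two sides. Deleting a node $u$ partitions $V$ into sides, the \emph{branches} at $u$. The \emph{label} $G(u)$ has one vertex, called a \emph{marker}, for each branch, and two markers are adjacent when $G$ has an edge between their branches. Labels are connected. A node is called prime, degenerate, a clique or a star according to its label.

Suppose that an edge $ab$ joins two branches $X\ni a$ and $Y\ni b$ at $u$. Every vertex of $A(X)$ is then adjacent to $b$, so it lies in $N(Y)$ and is adjacent to all of $A(Y)$. Hence:

\begin{remark}\label{rem:label}
Two vertices in distinct branches at $u$ are adjacent if and only if both lie in the frontiers of their branches and the two markers are adjacent. Consequently, if $X$ is the union of the branches of a non-empty proper set $I$ of markers, then:
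\begin{enumerate}
\item $X$ is a side of $G$ if and only if $I$ is a side of $G(u)$;
\item $A(X)$ is the union of the frontiers of the branches whose marker is in $I$ and has a neighbour outside $I$.
\end{enumerate}
\end{remark}

A tree-edge is \emph{joinable} if it links two cliques, or if it links two stars and its two markers are a centre and a ray. Contracting a joinable edge gives a degenerate node. Conversely, a degenerate node can be \emph{split} along any split of its label into two degenerate nodes linked by a joinable edge. Under both operations, all other markers keep their \emph{kind}: clique vertex, centre or ray.

\subsection{The rooted split-tree}

A GLT is \emph{reduced} if every node is prime or degenerate and no tree-edge is joinable.

\begin{theorem}[Cunningham~\cite{Cun82}, in the form given in~\cite{GP12}]\label{th:cun}
A connected graph $G$ with at least two vertices has exactly one reduced GLT, its \emph{split-tree} $ST(G)$. Every side of $G$ is either cut off by a tree-edge of $ST(G)$ or is a union of branches at a degenerate node.
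\end{theorem}

\begin{lemma}[\cite{GP12}]\label{lem:size}
If $T=ST(G)$ and $v\in V$, then $|T(N[v])|=O(|N(v)|)$.
\end{lemma}

\begin{proof}
The subtree has $|N(v)|+1$ leaves, so it suffices to show that its nodes of degree two are pairwise non-adjacent. Let $u$ be such a node, and $q$ the marker of the branch at $u$ containing $v$. The vertex $v$ has neighbours in exactly one other branch, so $q$ has degree one by Remark~\ref{rem:label}. Thus $u$ is a star, and the subtree, directed away from $v$, enters $u$ by a ray and leaves by the centre. A tree-edge between two such nodes would be joinable.
\end{proof}

Our trees are rooted at a leaf $r$. The nodes and the leaves other than $r$ are the \emph{members} of the tree, and \emph{each member is identified with the set of leaves below it}. The \emph{root marker} of a node is the marker of the branch containing $r$; the other markers correspond to the children. A child is \emph{open} if its marker is adjacent to the root marker, and \emph{closed} otherwise. By Remark~\ref{rem:label}, the frontier of a node is the union of the frontiers of its open children.

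To \emph{group} a proper subset $I$ of the children of a degenerate node is to split that node so that $I$ becomes the set of children of a new node. If $|I|\le 1$, grouping does nothing.

A \emph{cluster} is a side that avoids $r$. By Theorem~\ref{th:cun} and Remark~\ref{rem:label}, the clusters are exactly the members of $ST(G)$ and the non-empty unions of children of a degenerate node. This gives:

\begin{remark}\label{rem:hull}
Let $\emptyset\neq D\subseteq V\setminus\{r\}$, and let $h$ be the lowest common ancestor of $D$ in $ST(G)$. Among the clusters containing $D$ there is one, denoted $\hull D$, that is contained in all the others. If $h$ is degenerate, it is the union of the children of $h$ that meet $D$. Otherwise it is $h$.
\end{remark}

%----------------------------------------------------------------------
\section{Lexicographic breadth-first search}\label{sec:lbfs}

\subsection{LBFS orderings and ties}

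LBFS~\cite{RTL76} numbers the vertices one by one, always choosing a vertex whose adjacency vector to the numbered vertices is lexicographically largest. It runs in linear time. In terms of the resulting order $<$, the selection rule reads:
\begin{itemize}
\item[(L)] If $a<b$ and some vertex before $a$ is adjacent to exactly one of $a$ and $b$, then the first such vertex is adjacent to $a$.
\end{itemize}
We take the first vertex as the root $r$. Since LBFS is a breadth-first search, the vertices appear by non-decreasing distance from $r$. So every vertex other than $r$ has an earlier neighbour, and every prefix induces a connected graph in which the distances from $r$ are preserved.

For $r<a<b$, we say that $a$ is \emph{tied with} $b$ if they have the same neighbours before $a$. In the usual terminology, $b$ belongs to the slice of $a$. The next fact is standard.

\begin{lemma}\label{lem:slice}
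If $a<b<c$ and $a$ is tied with $c$, then $a$ is tied with $b$.
\end{lemma}

\begin{proof}
Otherwise let $d<a$ be the first vertex adjacent to exactly one of $a$ and $b$. It is also the first vertex adjacent to exactly one of $b$ and $c$. By (L) for $a,b$ it is not adjacent to $b$, and by (L) for $b,c$ it is.
\end{proof}

\subsection{LBFS and minimal hosts}

From here to the end of Section~\ref{sec:algorithm} we study one insertion. The graph $G=(V,E)$ is induced by a prefix of an LBFS ordering, with $|V|\ge2$. Its last vertex is $z$, the next vertex of the ordering is $x$, and $S\ne\emptyset$ is the set of neighbours of $x$ in $V$. The symbols $N$ and $A$ always refer to $G$, and so do sides and clusters unless $G+x$ is mentioned.

\begin{definition}
A \emph{host} is a cluster $H$ such that $S\setminus H\in\{\emptyset,N(H)\}$. It is \emph{minimal} if it contains no other host.
\end{definition}

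By~\eqref{eq:in}, a host is a cluster that remains one when $x$ is added to it. For example, $V\setminus\{r\}$ is a host.

\begin{definition}\label{def:D}
If no vertex is tied with $x$, let $D=S$. Otherwise let $y$ be the last vertex tied with $x$. The \emph{witness} $w$ of $x$ is $y$ if $y$ is adjacent to $z$, and is $z$ otherwise. Writing $\triangle$ for symmetric difference, we then let
\[
D=\{w\}\cup\bigl(N(w)\,\triangle\,S\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:host}
The set $D$ avoids $r$, and $\hull D$ is a minimal host.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[($*$)] If a host $H$ does not contain $S$, then its first vertex $v$ is tied with $x$.
\end{itemize}
Indeed, all vertices before $v$ are outside $H$ and one of them is adjacent to $v$, so $N(v)\setminus H=N(H)=S\setminus H$.

Suppose that no vertex is tied with $x$. By ($*$), the hosts are exactly the clusters containing $S$. As $V\setminus\{r\}$ is one of them, the lemma follows.

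Suppose now that $y$ exists, and let $W=\{v\in V: v\ge y\}$. By Lemma~\ref{lem:slice}, all vertices of $W\cup\{x\}$ have the same non-empty set of neighbours before $y$. Hence $W$ is a host. We claim that \emph{every host $H\subseteq W$ contains $D$}. Such a host satisfies $A(H)=H$ and $S\setminus H=N(H)$, because of the neighbours before $y$. By ($*$) and the choice of $y$, it contains $y$.

Assume that $W\not\subseteq H\cup N(H)$, and let $v$ be the first vertex of $W$ outside $H\cup N(H)$. Consider an earlier neighbour of $v$. If it precedes $y$, it is in $S$. If it is in $W$, then it lies in $H\cup N(H)$ by the choice of $v$, and not in $H$ because $v\notin N(H)$; so it is in $N(H)\subseteq S$. Thus all earlier neighbours of $v$ are adjacent to $x$. By (L), $v$ is tied with $x$, which is impossible since $v>y$.

Therefore $W\subseteq H\cup N(H)$. Now $y$ is adjacent to all of $N(H)$, whereas $w$ is a vertex of $W$ outside $N(y)$. So $w\in H$, and $N(w)\setminus H=N(H)=S\setminus H$. This means that $D\subseteq H$, as claimed.

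By the claim, $D\subseteq W$, so $\hull D$ is defined and lies in $W$. It is a host by~\eqref{eq:in}, since $w\in\hull D$ and $S\setminus\hull D=N(w)\setminus\hull D$. By the claim again, any host inside $\hull D$ contains $D$, and hence equals $\hull D$.
\end{proof}

Computing $D$ requires reading the neighbours of $w$. The next lemma makes this affordable.

\begin{lemma}\label{lem:witness}
Over the whole ordering, each vertex is the witness of at most two vertices.
\end{lemma}

\begin{proof}
If $w=z$, then $x$ is the successor of $w$. Otherwise $w=y<z$ and $y$ is adjacent to $z$. The vertices from $y$ to $x$ have the same neighbours before $y$, so by (L) every $v$ with $y<v\le z$ is adjacent to $y$. If $x$ were adjacent to $y$ as well, the successor of $y$ would be tied with $x$. Hence $x$ is the first vertex after $w$ that is not adjacent to $w$.
\end{proof}

%----------------------------------------------------------------------
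\section{Incremental split decomposition}\label{sec:incremental}

This section shows how to insert $x$ once a minimal host is known. It uses only that $G$ and $G+x$ are connected.

\subsection{States of sides}

Following~\cite{GPTC14a}, a side $X$ of $G$ is \emph{empty} if $S\cap X=\emptyset$, \emph{perfect} if $S\cap X=A(X)$, and \emph{mixed} otherwise. We call it \emph{pure} if it is not mixed. Singletons are pure, and a cluster is a host exactly when its complement is pure.

\begin{lemma}\label{lem:pure}
A non-empty set $X\subsetneq V$ is a side of $G+x$ if and only if it is a pure side of $G$. Every side contained in a pure side is pure.
\end{lemma}

\begin{proof}
By~\eqref{eq:out}, $X$ is a side when the non-empty sets among the $N(v)\cap X$, $v\notin X$, are all equal. In $G$ at least one of these sets is non-empty, and passing to $G+x$ adds $S\cap X$ to the family. This proves the first assertion. For the second, let $Y\subseteq X$ be sides. If $X$ is empty, so is $Y$. If $X$ is perfect, then $S\cap Y=N(v)\cap Y$ for any $v\in N(X)$, and $Y$ is pure by~\eqref{eq:out}.
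\end{proof}

For a degenerate node $u$, let $P(u)$ be the set of perfect children whose marker is not the centre of a star, and let $Q(u)$ be the set of all other pure children.

\begin{lemma}\label{lem:PQ}
A non-empty set $I$ of children of a degenerate node $u$ has a pure union if and only if $I\subseteq P(u)$ or $I\subseteq Q(u)$.
\end{lemma}

\begin{proof}
We apply Remark~\ref{rem:label} to the union $X$ of $I$. If $u$ is a star whose centre corresponds to a child $c\in I$, then $A(X)=A(c)$. So $X$ is pure exactly when $c$ is pure and the rest of $I$ is empty, that is, when $I\subseteq Q(u)$. In all other cases $A(X)$ is the union of the frontiers of all children in $I$. So $X$ is pure exactly when these children are all perfect or all empty.
\end{proof}

\subsection{From $ST(G)$ to $ST(G+x)$}

To \emph{dissolve} a node is to delete it and hand its children to its parent. The update is Algorithm~\ref{alg:insert}.

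\begin{algorithm}[ht]
\KwIn{The rooted split-tree $ST(G)$, the vertex $x$ and a minimal host $H$.}
\KwOut{The rooted split-tree $ST(G+x)$.}
\BlankLine
\nl if $H$ is not a member, group the children of a degenerate node whose union is $H$\;
\nl at every mixed degenerate node $u\subseteq H$, group $P(u)$ and group $Q(u)$\;
\nl subdivide the tree-edge above $H$ by a new node $t$; while $t$ has a mixed child, dissolve that child; then make $x$ a child of $t$\;
\nl if the tree-edge above $t$ is joinable, contract it\;
\caption{Inserting a vertex}\label{alg:insert}
\end{algorithm}

Step 2 is well defined: as $u$ is mixed, Lemma~\ref{lem:PQ} shows that neither $P(u)$ nor $Q(u)$ contains all its children. By Lemma~\ref{lem:pure}, step 3 dissolves exactly the mixed nodes inside $H$. The children of $t$ are then $x$ and the maximal pure members inside $H$.

\begin{proposition}\label{prop:insert}
Algorithm~\ref{alg:insert} returns $ST(G+x)$.
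\end{proposition}

\begin{proof}
Let $T'$ be the tree after step 3. By Theorem~\ref{th:cun}, it suffices to show that $T'$ is a GLT of $G+x$ and that step 4 leaves it reduced.

\emph{Away from $t$.} The branches at $t$ other than $\{x\}$ are pure sides of $G$; for $V\setminus H$ this holds because $H$ is a host. Consider a tree-edge of $T'$ not incident with $x$. Its part that avoids $x$ is a side of $G$ contained in one of these branches. By Lemma~\ref{lem:pure}, that part is pure, and so is a side of $G+x$. Hence $T'$ is a GLT of $G+x$.

At a node other than $t$, step 3 only adds $x$ to one branch $B$. As $V\setminus B$ is pure, the neighbours of $x$ outside $B$ already lie in $N(B)$, and the label does not change. So all these nodes are prime or degenerate. The tree-edges created in steps 1 and 2 end up incident with $t$. Every tree-edge not incident with $t$ therefore comes from $ST(G)$, and it is still not joinable, because grouping preserves the kinds of markers.

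\emph{At $t$.} We use two facts.
\begin{itemize}
\item[(a)] No cluster $Z$ of $G+x$ satisfies $\{x\}\subsetneq Z\subsetneq H\cup\{x\}$.
\item[(b)] Every cluster $Z\subseteq H$ of $G+x$ is contained in one child of $t$.
\end{itemize}
In (a), the set $V\setminus Z$ would be a pure side by Lemma~\ref{lem:pure}, so $Z\setminus\{x\}$ would be a host smaller than $H$. In (b), $Z$ is a pure cluster of $G$ by the same lemma. After step 1, it is a member or a union of children of a degenerate node $u\subseteq H$. After step 2, it lies in a pure member inside $H$: this is $Z$ itself, or $u$ if $u$ is pure, or else the union of $P(u)$ or of $Q(u)$ by Lemma~\ref{lem:PQ}. This proves (b).

Suppose that $t$ has at least three children. A split of its label would give a set of at least two children, but not all, whose union is a cluster of $G+x$. This contradicts (a) if the set includes $x$, and (b) if it does not. So $t$ is prime, $T'$ is reduced, and step 4 does nothing.

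Otherwise the children of $t$ are $H$ and $x$, and $t$ is degenerate, having three markers. If the tree-edge between $t$ and $H$ were joinable, contracting it would show that a child of $H$ together with $x$ is a cluster of $G+x$, contrary to (a). So only the tree-edge above $t$ can be joinable. Contracting it preserves the kinds of all other markers, and the result is reduced.
\end{proof}

As an illustration, let $G$ have vertices $r<a<b<c$ and edges $ra$, $rb$, $ac$. Its nodes are the stars $\{a,b,c\}$ and $\{a,c\}$. If $S=\{b,c\}$, no vertex is tied with $x$, and $H=\hull S=\{a,b,c\}$. Both nodes are mixed and are dissolved, and $t$ is labelled by the prime graph $C_5$. If $S=\{a\}$, then $y=w=c$ and $H=D=\{c\}$. Nothing is dissolved, and step 4 makes $x$ one more ray of the star $\{a,c\}$.

%----------------------------------------------------------------------
\section{Implementing the LBFS incremental algorithm}\label{sec:algorithm}

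In this section an \emph{operation} is an elementary step or a union-find request. We write $T=ST(G)$ and $R=T((S\cup D)\setminus\{r\})$.

\subsection{The data-structure}

Adjacency lists of the current graph are extended at each insertion. Every member has a record, and the record of a node holds its type (prime, clique or star) and two doubly linked lists, one of open and one of closed children. This determines a degenerate label: the centre of a star is the root marker if no child is closed, and is the marker of the only open child otherwise.

In a prime label, the list of open children gives the neighbours of the root marker. The remaining label-edges, which we call \emph{sibling edges}, are stored in cross-linked adjacency lists. Each member points to a cell that represents its marker in the label of its parent and carries this adjacency list. A member that takes the place of another can thus take over its cell in constant time. No sibling edges are stored for degenerate nodes.

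Each member also stores its \emph{level}, its distance from $r$ in $G$. A path from $r$ enters a cluster $X$ by an edge from $N(X)$ to $A(X)$, and all such edges exist, so $A(X)$ consists of the vertices of $X$ nearest to $r$. Hence a child is open exactly when it has the level of its parent. Adding $x$ changes no level, and a new node takes the level of any of its open children.

Finally, the node records are the elements of a union-find structure, in which each set is named after a current node. A member points to some record in the set of its parent. So one find gives the parent, one union redirects all the children of a dissolved node, and a single child is moved by resetting its pointer.

\subsection{Finding the host and the states}\label{sub:find}

\paragraph{The set $D$.}
We keep the vertices tied with the latest vertex on a stack, in increasing order (compare the slice-tree construction in~\cite{Ted15}). Let $d$ be the first vertex before $z$ that is adjacent to exactly one of $z$ and $x$, or $d=z$ if there is none. By Lemma~\ref{lem:slice}, a vertex $v$ is tied with $x$ if and only if $v\le d$ and $v$ either equals $z$ or is tied with $z$. So we push $z$ and pop all vertices after $d$. The top of the stack, if any, is now $y$. Charging each pop to its push, we obtain $D$ in $O(|S|+|N(z)|+|N(w)|)$ operations. Here and below, terms involving $w$ are omitted when there is no witness.

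\paragraph{Marking $R$.}
Mark the leaves in $(S\cup D)\setminus\{r\}$ and put a token on each. In a round, each token in turn moves to the parent of its position, except that a token at the child of $r$ waits. A token that arrives at a marked node is discarded; otherwise it marks the node. We stop when one token is left. The traversed edges then form a single tree, so all of $R$ is marked. No tree-edge is traversed twice, and only one token can survive at or above the top of $R$. Hence every round traverses an edge of $R$ and at most one other edge, and the cost is $O(|R|)$. We record the marked children of each marked node.

\paragraph{The host.}
Counting the leaves of $D$ below each marked member, bottom-up, gives the lowest common ancestor of $D$ and its children that meet $D$. By Remark~\ref{rem:hull} this yields $H=\hull D$, at cost $O(|R|)$.

\paragraph{The states.}
After step 1 of Algorithm~\ref{alg:insert}, we regard $H$ as marked and find the states inside $H$ bottom-up. Unmarked members inside $H$ are empty. A node is empty when all its children are empty, and is perfect when its open children are perfect and its closed children are empty. To decide this, we inspect its marked children and scan its open list up to the first unmarked entry. The total cost is again $O(|R|)$.

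\subsection{Grouping and dissolving}

\paragraph{Grouping.}
The sets grouped in step 1, and the sets $P(u)$, consist of marked children. We move them one by one to a new record, which we mark. The set $Q(u)$ may be large, so we leave it in the old record, which becomes the lower node. The other children are all marked, and we move them to a new record that takes the place of $u$. All children of a degenerate node other than the centre lie in a single list, so the types, lists and levels of the two nodes are restored in constant time. Steps 1 and 2 thus cost $O(|R|)$.

\paragraph{Dissolving.}
In step 3, the node $t$ takes the place of $H$ and starts with $H$ as its only, open, child. If $H$ is mixed, then $t$ will be prime, and we store its sibling edges from the start.

\begin{lemma}\label{lem:dissolve}
Dissolving a child $v$ of $t$ increases the number of stored sibling edges by some $\delta\ge0$, and takes $O(1+\delta)$ operations.
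\end{lemma}

\begin{proof}
The frontier of $v$ is the union of the frontiers of its open children. So these children become adjacent to the siblings that were adjacent to $v$, and they are open in $t$ exactly when $v$ was. The closed children of $v$ stay closed and gain no neighbours. One comparison of levels, two concatenations of lists and one union therefore update everything except the sibling edges.

Let $v$ have $k$ open children and be adjacent to $a$ siblings. If $k\ge2$, we delete the $a$ edges at $v$ and create the $ak$ edges that replace them. The gain is $a(k-1)$, and the work is proportional to $a(k+1)\le 3a(k-1)$. If $k=1$, the root marker of $v$ has degree one, so $v$ is a star and its open child has no stored edges. This child takes over the cell of $v$, with its $a$ edges, in constant time.

Lastly, if $v$ is degenerate, we write out the edges between its children, at constant cost for each edge gained. If $v$ is prime, these edges are already stored and are not touched.
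\end{proof}

\paragraph{Attaching $x$.}
The marker of $x$ is adjacent to those of the perfect children of $t$, which are marked, and $x$ is open exactly when $S\not\subseteq H$. If $t$ has two children, this also determines its type. Step 4 tests one tree-edge and moves at most the two children of $t$. To sum up:

\begin{lemma}\label{lem:cost}
The insertion of $x$ takes $O(|S|+|N(z)|+|N(w)|+|R|+\Delta)$ amortized operations, where $\Delta\ge0$ is the increase in the number of stored sibling edges.\qed
\end{lemma}

%----------------------------------------------------------------------
\section{Amortized running time analysis}\label{sec:time}

Now $G$ is again the whole input graph, with $n$ vertices and $m$ edges. It remains to sum the bound of Lemma~\ref{lem:cost} over all insertions.

\subsection{Bounding the number of dissolved nodes}

\begin{lemma}\label{lem:potential}
Fewer than $n$ nodes are dissolved during Algorithm~\ref{alg:main}.
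\end{lemma}

\begin{proof}
Give weight $1$ to a prime node and weight $k-1\ge1$ to a degenerate node with $k$ children. Neither grouping nor contracting a joinable edge changes the total weight. Step 3 removes the dissolved nodes, each of weight at least $1$. It adds the node $t$, which has weight $1$ because it is prime or has two children. The total weight starts at $0$ and is never negative, and there are $n-2$ insertions.
\end{proof}

\subsection{Bounding the marked subtrees, and the total running time}

\begin{lemma}\label{lem:sumR}
The sum of $|S|+|N(z)|+|N(w)|+|R|$ over all insertions is $O(n+m)$.
\end{lemma}

\begin{proof}
Each vertex serves at most once as $x$, at most once as $z$, and by Lemma~\ref{lem:witness} at most twice as $w$. So the first three terms sum to $O(m)$.

Consider an insertion that turns $T$ into $T^+$ and dissolves $b$ nodes. It splits, dissolves or merges at most $b+2$ nodes of $T$: one in step 1, $b$ in steps 2 and 3 together, and one in step 4. Every other node of $T$ is a node of $T^+$ with the same branches, apart from $x$. A node belongs to $T(S)$ exactly when $S$ meets at least two of its branches. Lemma~\ref{lem:size}, applied to $x$ in $T^+$, therefore gives
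\[
|T(S)|\le|T^+(S\cup\{x\})|+b+2=O(|S|+b).
\]
If there is no witness, then $R=T(S)$. Otherwise $w$ and $x$ have a common neighbour before $y$. So $T(S)\cup T(N[w])$ is connected, and since it contains $S\cup D$, it contains $R$. By Lemma~\ref{lem:size} again, $|R|=O(|S|+|N(w)|+b)$. Lemma~\ref{lem:potential} completes the proof.
\end{proof}

We can now conclude with the theorem of Gioan, Paul, Tedder and Corneil.

\begin{theorem}\label{th:main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges. The split-tree $ST(G)$ can be built incrementally, along any LBFS ordering of $G$, in time $O((n+m)\,\alpha(n+m))$.
\end{theorem}

\begin{proof}
There is nothing to do for $n\le2$, and an LBFS ordering, if none is given, is computed in linear time. By Lemma~\ref{lem:host} and Proposition~\ref{prop:insert}, Algorithm~\ref{alg:main} holds $ST(G_i)$ after inserting $x_i$.

The quantities $\Delta$ of Lemma~\ref{lem:cost} add up to the number of sibling edges stored at the end. This number is at most $m$: each sibling edge requires an edge of $G$ between the two siblings, and an edge of $G$ runs between at most one pair of siblings. With Lemma~\ref{lem:sumR}, the algorithm performs $O(n+m)$ operations in all. In particular it creates $O(n+m)$ records and makes $O(n+m)$ union-find requests. A sequence of $k$ such creations and requests takes time $O(k\,\alpha(k))$~\cite{Tar75}, and the bound follows.
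\end{proof}

The insertion of $x_i$ reads only edges of $G_i$, so the vertices may also be supplied on-line, provided that they arrive in an LBFS order. As in~\cite{GPTC14a}, the factor $\alpha$ comes only from finding the parent of a member; all other work is linear.

\end{document}
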